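\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}

\title[Resonances of fixed sign potentials]
{A short proof of sharp lower bounds on the number of resonances
for fixed sign potentials in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen proved that for a Schr\"odinger operator on $\Real^d$, $d$ even,
with a compactly supported potential of fixed sign, the counting function for
the resonances on each nonphysical sheet has order $d$. We give a short proof,
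based on the maximum principle in a half annulus. The proof shows more: the
counting function is at least $cr^d$ for all large $r$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Christiansen \cite{Ch15} on the
number of resonances of a fixed sign potential in even dimensions, and sharpens
its conclusion.

Throughout, $d\geq 2$ is even. For $V\in L^\infty_{\comp}(\Real^d)$, the
resolvent $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}$ continues meromorphically,
as a map $L^2_{\comp}\to L^2_{\operatorname{loc}}$, from $0<\arg\lambda<\pi$ to
the Riemann surface $\Lambda$ of the logarithm. Its poles are the resonances,
and the multiplicity of a resonance is the rank of the residue. For
$m\in\Integers$ put
$$\Lambda_m=\{\lambda\in\Lambda:\ m\pi<\arg\lambda<(m+1)\pi\},$$
and let $n_{m,V}(r)$ count, with multiplicity, the resonances in $\Lambda_m$
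with $|\lambda|\leq r$. We identify $\Lambda_0$ with the upper half plane.

Vodev \cite{Vo1,Vo2} proved that for every such $V$ and $m$,
\begin{equation}\label{eq:vodev}
n_{m,V}(r)=O(r^d)\quad\text{as } r\to\infty .
\end{equation}
Christiansen and Hislop \cite{CH10} showed that for $m\neq0$ the exponent $d$
is attained by generic potentials, and that $n_{m,V}(r)\geq cr^d$ for large $r$
if $V$ is a positive multiple of the characteristic function of a ball.
Cunningham \cite{Cu26} recently obtained asymptotics in the latter case, and a
sharp constant in the generic one. Sharp lower bounds for a different counting
function, for obstacles and certain metric perturbations, are in \cite{Ch17}.
The result which concerns us is the following.

\begin{thm}[{\cite[Theorem 1.1]{Ch15}}]\label{thm:order}
Let $d$ be even and let $V\in L^\infty_{\comp}(\Real^d)$ satisfy
$V\geq\epsilon\chi_B$, where $\epsilon>0$ and $\chi_B$ is the characteristic
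function of a ball of positive radius. Then for each
$m\in\Integers\setminus\{0\}$ and each choice of sign,
$$\limsup_{r\to\infty}\frac{\log n_{m,\pm V}(r)}{\log r}=d.$$
\end{thm}

We deduce it from a stronger statement, which we have not found in the
literature.

\begin{thm}\label{thm:sharp}
Let $d$, $V$ and $m$ be as in Theorem \ref{thm:order}, and let $\kappa>1$.
There is a $c>0$ such that for all sufficiently large $r$,
$$n_{m,\pm V}(\kappa r)-n_{m,\pm V}(r)\geq c\,r^d .$$
\end{thm}

The framework is that of \cite{Ch15}. The resonances on $\Lambda_m$ correspond
to the zeros in $\Lambda_0$ of a determinant $F$, introduced in \cite{CH10}
following Froese \cite{Fr}. One shows that $F$ is large on the imaginary axis,
using self-adjointness and comparison with a ball, and that $\log F$ is small on
the real axis. These ideas are taken from \cite{Ch15}; the comparison with a
ball goes back to Lax--Phillips \cite{LP} and Vasy \cite{Va}.

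The simplification is in how these steps are carried out and combined. In
\cite{Ch15} the zeros are extracted from the growth of $F$ in the whole half
plane, by estimates on canonical products, a minimum modulus theorem and the
Phragm\'en--Lindel\"of principle. The companion paper \cite{Ch14}, on
obstacles, uses Govorov's factorization theorem. We work instead in a single
half annulus. There only finitely many zeros have to be divided out, and each of
them changes the argument on the boundary by at most $2\pi$. The maximum
principle then suffices. In addition, we need no derivative estimates for the
resolvent. The monotonicity lemma of \cite{Va} is replaced by the inequality
$s_j(XKY)\leq\|X\|\|Y\|s_j(K)$ for singular values, and uniform asymptotics of
Bessel functions are replaced by the first term of a power series.

The only facts from scattering theory that we assume are the standard ones
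listed in Section \ref{s:det}, together with \eqref{eq:vodev} for the
inequality ``$\leq$'' in Theorem \ref{thm:order}. No result of \cite{Ch15} is
used. The letters $c$ and $C$ denote positive constants which may vary from
line to line. They do not depend on $\lambda$, $\sigma$, $t$, $r$ or $l$.

\section{A lower bound on the number of zeros}

The next proposition says that a holomorphic function must have many zeros if
its logarithm is small on a boundary arc while, at an interior point, the
logarithm of its modulus is comparable to the maximum. The proof combines two
classical devices: the M\"obius map from the Borel--Carath\'eodory inequality,
which also appears in \cite[Section 2]{Ch15}, and the rotation argument for the
two-constants theorem on a disk, which goes back to Lindel\"of.

\begin{prop}\label{p:zeros}
Let $D\subset\Complex$ be a Jordan domain, $z_0\in D$, and
$\gamma\subsetneq\partial D$ a closed arc which is not a point. There is a
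positive integer $k$, depending only on $D$, $z_0$ and $\gamma$, with the
following property. Let $f$ be continuous on $\overline D$ and holomorphic in
$D$, with exactly $n<\infty$ zeros in $D$, counted with multiplicity. Suppose
that for some $M>0$, $L\geq0$ and $0<\delta\leq1$,
\begin{enumerate}
\item[(i)] $|f|\leq e^M$ on $\overline D$;
\item[(ii)] $|f(z_0)|\geq e^{\delta M}$;
\item[(iii)] $f=e^g$ on $\gamma$, where $g$ is continuous and $|g|\leq L$.
\end{enumerate}
Then
$$L+2\pi n\geq(\delta/3)^kM .$$
\end{prop}

\begin{proof}
By Carath\'eodory's theorem, a Riemann map of $D$ extends to a homeomorphism of
$\overline D$ onto the closed disk. So we may assume that $D$ is the unit disk
and $z_0=0$. Choose $k$ so that $\gamma$ has length at least $2\pi/k$, and let
$\zeta$ be an endpoint of $\gamma$.

Let $b$ be the finite Blaschke product whose zeros are those of $f$ in $D$,
normalized by $b(\zeta)=1$. The function $f/b$ is continuous on $\overline D$
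and does not vanish on the convex set $D\cup\gamma$. Hence $f/b=e^h$ there,
with $h$ continuous on $D\cup\gamma$, holomorphic in $D$, and
$h(\zeta)=g(\zeta)$. Since $|b|=1$ on $\partial D$ and $|b(0)|\leq1$, the
maximum principle, (i) and (ii) give
$$\Re h\leq M\ \text{ on } D\cup\gamma,\qquad \Re h(0)\geq\delta M .$$
On $\gamma$ we have $g-h=i\arg b$, for the continuous branch of $\arg b$ which
vanishes at $\zeta$. The argument of each factor of $b$ increases monotonically
by $2\pi$ around the circle. Therefore
$$|h|\leq L+2\pi n\ \text{ on }\gamma .$$

Set $w=h/(2M-h)$. The inequality $\Re h\leq M$ implies
$|2M-h|\geq\max(|h|,M)$, so
$$|w|\leq1\ \text{ in } D,\qquad |w|\leq\frac{L+2\pi n}{M}\ \text{ on }\gamma,
\qquad |w(0)|\geq\frac{|h(0)|}{2M+|h(0)|}\geq\frac\delta3 .$$
Every point of $\partial D$ is carried into $\gamma$ by one of the rotations
$z\mapsto e^{2\pi ij/k}z$. So the modulus of $\prod_{j=1}^kw(e^{2\pi ij/k}z)$
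has upper limit at most $(L+2\pi n)/M$ at every point of $\partial D$. By the
maximum principle, $|w(0)|^k\leq(L+2\pi n)/M$.
\end{proof}

\section{A determinant which counts the resonances}\label{s:det}

From now on $V$, $m$ and the sign $\pm$ are fixed as in Theorem
\ref{thm:order}, and $v=V^{1/2}$. Write $\chi_a$ for the characteristic
function of $\{|x|<a\}$. Translations do not change the resonances, so we may
assume that for some $a_0,a_1>0$,
\begin{equation}\label{eq:balls}
\epsilon\chi_{a_0}\leq V\leq\|V\|_\infty\,\chi_{a_1}.
\end{equation}

We recall three standard facts; see \cite[Section 2]{CH10}. First,
$vR_0(\lambda)v$ is holomorphic on $\Lambda$, and
\begin{equation}\label{eq:free}
\|vR_0(\lambda)v\|\leq C/|\lambda|\quad\text{for }|\lambda|\geq1,\
0\leq\arg\lambda\leq\pi .
\end{equation}
Second, for $j\in\Integers$,
\begin{equation}\label{eq:jump}
R_0(e^{ij\pi}\lambda)=R_0(\lambda)-ijT(\lambda),
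\end{equation}
where $T(\lambda)$ has the kernel
$$\alpha_d\lambda^{d-2}\int_{\Sphere^{d-1}}e^{i\lambda(x-y)\cdot\omega}\,d\omega,
\qquad\alpha_d=\tfrac12(2\pi)^{1-d}.$$
For $\lambda\in\Complex$, let $E_a(\lambda):L^2(\Sphere^{d-1})\to L^2(\Real^d)$
be the Hilbert--Schmidt operator with kernel
$\chi_a(x)e^{i\lambda x\cdot\omega}$. Then
\begin{equation}\label{eq:factor}
\chi_aT(\lambda)\chi_a=\alpha_d\lambda^{d-2}E_a(\lambda)E_a(\bar\lambda)^*,
\end{equation}
so $vT(\lambda)v$ is an entire function with values in the trace class.

By \eqref{eq:free} there is an $r_0\geq1$ such that $\|vR_0(\lambda)v\|\leq1/2$
on
$$\Omega=\{\lambda\in\Lambda:\ |\lambda|\geq r_0,\ 0\leq\arg\lambda\leq\pi\}.$$
For $\lambda$ in a neighborhood of $\Omega$ define
\begin{gather*}
A(\lambda)=I\pm vR_0(\lambda)v,\qquad
W(\lambda)=\mp im\,A(\lambda)^{-1}vT(\lambda)v,\\
F(\lambda)=\det(I+W(\lambda)).
\end{gather*}
Then $F$ is holomorphic near $\Omega$, and $\|A^{-1}\|\leq2$ on $\Omega$. By
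\eqref{eq:jump}, $A(e^{im\pi}\lambda)=A(\lambda)(I+W(\lambda))$.

The third fact is the Birman--Schwinger principle for this factorization. After
increasing $r_0$ if necessary,
\begin{equation}\label{eq:BS}
\parbox{0.8\textwidth}{for $\lambda\in\Lambda_0$ with $|\lambda|>r_0$, the
order of vanishing of $F$ at $\lambda$ equals the multiplicity of
$e^{im\pi}\lambda$ as a resonance of $-\Delta\pm V$.}
\end{equation}
In \cite{CH10} this is stated for
$\det(I\mp im(I\pm VR_0\chi)^{-1}VT\chi)$, where $\chi$ is a cutoff with
$\chi V=V$. That determinant equals $F$, because
$(I\pm VR_0\chi)^{-1}v=vA^{-1}$ and $\det(I+XY)=\det(I+YX)$.

\section{Growth of $F$ along the imaginary axis}

The goal of this section is the following estimate.

\begin{prop}\label{p:lower}
There is a $c_1>0$ such that $\log|F(i\sigma)|\geq c_1\sigma^d$ for all
sufficiently large $\sigma>0$.
\end{prop}

Let $s_1(K)\geq s_2(K)\geq\cdots$ denote the singular values of a trace class
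operator $K$. We use the inequalities \cite[Chapters 1 and 3]{Si}
\begin{equation}\label{eq:sv}
s_j(XKY)\leq\|X\|\,\|Y\|\,s_j(K),\qquad
|\det(I+K)|\leq\prod_j(1+s_j(K)),
\end{equation}
where $X$ and $Y$ are bounded.

The spherical harmonics of degree $l$ on $\Sphere^{d-1}$ form a space of
dimension $\mu(l)$, with $c(1+l)^{d-2}\leq\mu(l)\leq C(1+l)^{d-2}$. If $Y$ is
one of them, $\theta\in\Sphere^{d-1}$ and $z\in\Complex$, then
\begin{equation}\label{eq:wave}
\int_{\Sphere^{d-1}}e^{z\theta\cdot\omega}\,Y(\omega)\,d\omega
=\beta_l(z)Y(\theta),
\end{equation}
where
$$\beta_l(z)=2\pi^{d/2}\sum_{p=0}^\infty
\frac{(z/2)^{l+2p}}{p!\,\Gamma(p+l+d/2)} .$$
This is the classical formula for the Fourier transform of a spherical harmonic
\cite[Section 9.10]{AAR}, with the Bessel function written as its power series.

The next lemma will give both the lower and the upper bound on $F$.

\begin{lemma}\label{l:ball}
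Fix $a>0$. For $\lambda\neq0$, the nonzero singular values of
$\chi_aT(\lambda)\chi_a$ are, in some order, the numbers
$$\tau_l(a,\lambda)=\alpha_d|\lambda|^{d-2}
\int_0^a|\beta_l(i\lambda\rho)|^2\rho^{d-1}\,d\rho,\qquad l=0,1,2,\dots,$$
the $l$th being repeated $\mu(l)$ times. They satisfy
\begin{align}
\tau_l(a,\lambda)&\leq e^{C|\lambda|-2l}
&&\text{for }|\lambda|\geq1\text{ and all }l,\label{eq:tauup}\\
\tau_l(a,i\sigma)&\geq c\,e^{2l}
&&\text{for large }\sigma\text{ and }l\leq a\sigma/12.\label{eq:taulow}
\end{align}
\end{lemma}

\begin{proof}
Let $\{Y_j\}$ be an orthonormal basis of spherical harmonics, with $Y_j$ of
degree $l_j$. By \eqref{eq:factor},
$$\chi_aT(\lambda)\chi_a=\alpha_d\lambda^{d-2}\sum_j
\langle\,\cdot\,,E_a(\bar\lambda)Y_j\rangle\,E_a(\lambda)Y_j .$$
By \eqref{eq:wave},
$(E_a(\lambda)Y_j)(\rho\theta)=\beta_{l_j}(i\lambda\rho)Y_j(\theta)$ for
$\rho<a$. So the functions $E_a(\lambda)Y_j$ are mutually orthogonal, and so are
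the functions $E_a(\bar\lambda)Y_j$. Moreover
$\|E_a(\lambda)Y_j\|=\|E_a(\bar\lambda)Y_j\|$, since $\beta_l$ has real
coefficients and is even or odd. Up to normalization, the sum is therefore a
singular value decomposition. This proves the first assertion.

The series for $\beta_l$ has nonnegative coefficients and begins in degree $l$.
Evaluating \eqref{eq:wave} at a point where $|Y|$ is maximal gives
$\beta_l(t)\leq|\Sphere^{d-1}|e^t$ for $t\geq0$. Hence
$$|\beta_l(z)|\leq\beta_l(|z|)\leq e^{-l}\beta_l(e|z|)
\leq|\Sphere^{d-1}|\,e^{e|z|-l},$$
which gives \eqref{eq:tauup}.

For \eqref{eq:taulow}, keep only the term $p=0$ and use
$\Gamma(l+d/2)\leq\Gamma(d/2)(l+d)^l$. If $a/2\leq\rho\leq a$,
$l\leq a\sigma/12$ and $\sigma$ is large, then, as $3>e$,
$$|\beta_l(-\sigma\rho)|=\beta_l(\sigma\rho)
\geq c\left(\frac{a\sigma/4}{l+d}\right)^l\geq c\,e^l .$$
Integrating over these $\rho$ proves \eqref{eq:taulow}.
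\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
All operators are evaluated at $i\sigma$, with $\sigma\geq r_0$. The operator
$A$ is self-adjoint and $1/2\leq A\leq3/2$. The kernel of $T$ is symmetric, as
the substitution $\omega\mapsto-\omega$ shows, and it is real because $d$ is
even. Thus
$$H=A^{-1/2}\,vTv\,A^{-1/2}$$
is self-adjoint. Since $W$ is similar to $\mp imH$,
\begin{equation}\label{eq:prod}
|F(i\sigma)|=\prod_j\big(1+m^2s_j(H)^2\big)^{1/2}
\geq\prod_j\max(1,s_j(H)).
\end{equation}

Let $q$ be multiplication by $1/v$ on $\{|x|<a_0\}$ and by $0$ elsewhere, and
set $X=A^{1/2}q$. Then $X^*HX=\chi_{a_0}T\chi_{a_0}$, and
$\|X\|^2\leq2/\epsilon$ by \eqref{eq:balls}. So \eqref{eq:sv} gives
$$s_j(H)\geq\frac\epsilon2\,s_j(\chi_{a_0}T\chi_{a_0})\quad\text{for all }j .$$
By \eqref{eq:prod} and Lemma \ref{l:ball}, for large $\sigma$,
$$\log|F(i\sigma)|\geq\sum_{l\leq a_0\sigma/12}\mu(l)\,(2l-C)
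\geq c_1\sigma^d . \qedhere$$
\end{proof}

\section{Proof of Theorems \ref{thm:order} and \ref{thm:sharp}}

It remains to check hypotheses (i) and (iii) of Proposition \ref{p:zeros}.
Bounds of the following kind are familiar from the work on upper bounds for
resonances; compare \cite{Zw,Fr,St,CH10}.

\begin{lemma}\label{l:upper}
There is a constant $C_1$ such that:
\begin{enumerate}
\item[(a)] $\log|F(\lambda)|\leq C_1|\lambda|^d$ for all $\lambda\in\Omega$;
\item[(b)] for large $t>0$, $F(t)=e^{G(t)}$, where $G$ is continuous and
$|G(t)|\leq C_1t^{d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v=v\chi_{a_1}$ and $\|A^{-1}\|\leq2$, \eqref{eq:sv} gives
\begin{equation}\label{eq:Wsv}
s_j(W(\lambda))\leq C\,s_j(\chi_{a_1}T(\lambda)\chi_{a_1}),
\qquad\lambda\in\Omega .
\end{equation}
By \eqref{eq:sv} and \eqref{eq:tauup}, then,
$$\log|F(\lambda)|\leq\sum_{l=0}^\infty\mu(l)
\log\big(1+e^{C|\lambda|-2l}\big).$$
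The terms with $l\leq C|\lambda|$ contribute $O(|\lambda|^d)$, and each
remaining term is at most $\mu(l)e^{-l}$. This proves (a).

For $t>0$, the Hilbert--Schmidt norm of $E_{a_1}(t)$ does not depend on $t$.
So \eqref{eq:factor} and \eqref{eq:Wsv} bound the trace norm:
$\|W(t)\|_1\leq Ct^{d-2}$. By \eqref{eq:free} and \eqref{eq:jump} with $j=1$,
we have $\|vT(t)v\|\leq C/t$. Hence $\|W(t)\|\leq1/2$ for large $t$. For such
$t$ the function
$$G(t)=\sum_{p=1}^\infty\frac{(-1)^{p+1}}{p}\tr W(t)^p$$
is continuous, satisfies $e^{G(t)}=F(t)$, and obeys
$|G(t)|\leq2\|W(t)\|_1$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For large $r$, apply Proposition \ref{p:zeros} to $f(z)=F(rz)$ with
$$D=\{z:\ 1<|z|<\kappa,\ \Im z>0\},\qquad z_0=i\sqrt\kappa,\qquad
\gamma=[1,\kappa].$$
The function $f$ is holomorphic near $\overline D$ and $f(z_0)\neq0$, so it has
a finite number $n$ of zeros in $D$. By Lemma \ref{l:upper} and Proposition
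\ref{p:lower}, hypotheses (i)--(iii) hold with
$$M=C_1(\kappa r)^d,\qquad L=C_1(\kappa r)^{d-2},\qquad
\delta=\frac{c_1}{C_1\kappa^d}\leq1 .$$
Neither $\delta$ nor $k$ depends on $r$. By \eqref{eq:BS}, for large $r$,
$$n_{m,\pm V}(\kappa r)-n_{m,\pm V}(r)\geq n
\geq\frac{(\delta/3)^kM-L}{2\pi}\geq c\,r^d . \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Theorem \ref{thm:sharp} with $\kappa=2$ and \eqref{eq:vodev} give
$$c\,r^d\leq n_{m,\pm V}(r)\leq Cr^d$$
for all large $r$. Hence $\log n_{m,\pm V}(r)/\log r\to d$.
\end{proof}

\end{document}
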